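\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\In}{\subseteq}
\newcommand{\sm}{\setminus}

\title[The Brown--Erd\H{o}s--S\'os conjecture in random hypergraphs]{On the Brown--Erd\H{o}s--S\'os conjecture in random hypergraphs and triple systems of large index}
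\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steiner triple systems can avoid $k$ triples on $k+2$ points. The Brown--Erd\H{o}s--S\'os conjecture asserts that, in contrast, every triple system with quadratically many triples has $k$ triples on $k+3$ points. It has been proved only for $k=3$. For $k=6$ and for every $k\ge 9$, we prove that the conjecture holds inside the binomial random hypergraph of any density $p=o(1)$, in all uniformities. For the same $k$, we show that only $n^{o(n^2)}$ triple systems on $n$ points have no $k$ triples on $k+3$ points, and that the conjecture holds for partial triple systems of large index. The conjecture itself, which is the case $p=1$, is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

A hypergraph is \emph{linear} if no two of its edges share more than one vertex. A \emph{Steiner triple system} is a linear $3$-graph which covers all pairs of vertices. By an \emph{$(s,k)$-configuration} we mean a set of $k$ edges spanning at most $s$ vertices. A Steiner triple system is \emph{$g$-sparse} if it has no $(k+2,k)$-configuration with $2\le k\le g$. Erd\H{o}s~\cite{erdos} conjectured that such systems exist for every $g$ and all large orders $n\equiv 1,3 \pmod 6$. Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and, independently, Bohman and Warnke~\cite{BW} proved this approximately by means of a random greedy process. Kwan, Sah, Sawhney and Simkin~\cite{KSSS} then proved it exactly, and Delcourt and Postle~\cite{DP} extended it to all Steiner systems. These constructions are random, and they show that sparse systems are abundant: by~\cite{KSSS}, for some $c_g>0$ and all large admissible $n$,
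\begin{equation}\label{eq:KSSS}
\text{there are at least $(c_gn)^{n^2/6}$ $g$-sparse Steiner triple systems on $[n]$.}
\end{equation}

In this paper, we study what happens when the forbidden configurations are allowed one more vertex. As pointed out in~\cite{GKLO}, no large Steiner triple system avoids $(k+3,k)$-configurations, and for $k=3$ the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS} makes this obstruction robust. Whether it is robust for larger $k$ is the subject of a well-known conjecture going back to Brown, Erd\H{o}s and S\'os~\cite{BES}. We state it in its general form (see e.g.~\cite{AS,CGLS}). For $r>t\ge 2$, call an $r$-graph \emph{$(t,k)$-thin} if it has no $((r-t)k+t+1,k)$-configuration. Thus a $3$-graph is $(2,k)$-thin if it has no $(k+3,k)$-configuration.

\begin{conj}[Brown, Erd\H{o}s and S\'os]\label{conj:BES}
For all $r>t\ge 2$ and $k\ge 3$, every $(t,k)$-thin $r$-graph on $n$ vertices has $o(n^t)$ edges.
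\end{conj}

For triple systems, the only case which has been proved is $k=3$. One line of research allows more vertices. S\'ark\"ozy and Selkow~\cite{SS} found $k$ triples on $k+2+\lfloor\log_2k\rfloor$ vertices, and Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS} improved this to $k+O(\log k/\log\log k)$; see also~\cite{JMMS,SoSo}. Another line keeps the number of vertices and restricts the hypergraph. The conjecture holds for subsets of multiplication tables of groups (see~\cite{NST}), and for linear hypergraphs whose uniformity is large in terms of their density~\cite{KL}. It also holds for linear $3$-graphs covering more than $4/5$ of all pairs~\cite{ST}, a constant which Gishboliner and Solymosi~\cite{GS} recently lowered to $2/3$.

Our results have the conjectured number of vertices, apply at every positive density and in every uniformity, and cover all but four values of $k\ge4$. Write $G^{(r)}(n,p)$ for the random $r$-graph on $[n]$ whose edges are present independently with probability $p$. Conjecture~\ref{conj:BES} concerns the subgraphs of $G^{(r)}(n,1)$. We show that it holds for the subgraphs of $G^{(r)}(n,p)$ whenever $p$ tends to zero, however slowly.

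\begin{theorem}\label{thm:random}
Let $r>t\ge2$, and let $k=6$ or $k\ge9$. For every $\eps>0$ there is $p_0>0$ such that for $p\le p_0$, with high probability every $(t,k)$-thin subgraph of $G^{(r)}(n,p)$ has at most $\eps n^t$ edges.
\end{theorem}

The number of vertices is best possible. Indeed, for every $p\ge n^{t-r}$, the usual deletion argument gives a subgraph of $G^{(r)}(n,p)$ of expected size $\Omega(n^t)$ with no $((r-t)k+t,k)$-configuration.

A thin $r$-graph has $O(n^t)$ edges, so trivially there are at most $n^{O(n^t)}$ of them. Conjecture~\ref{conj:BES} would imply the following improvement, which we prove unconditionally. It should be compared with~\eqref{eq:KSSS}.

\begin{theorem}\label{thm:count}
Let $r>t\ge2$, and let $k=6$ or $k\ge9$. The number of $(t,k)$-thin $r$-graphs on $[n]$ is $n^{o(n^t)}$.
\end{theorem}

Both theorems follow from our main result, which is deterministic. It says that, apart from a negligible set of edges, all thin hypergraphs lie in a small number of hypergraphs of size $O(n^t)$. Note that Conjecture~\ref{conj:BES} is the same statement with $C=0$.

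\begin{theorem}\label{thm:main}
Let $r>t\ge2$, and let $k=6$ or $k\ge9$. For every $\eps>0$ there is $C$ such that for all large $n$ there is a family $\cQ$ of at most $2^{\eps n^t}$ $r$-graphs on $[n]$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Every $Q\in\cQ$ has at most $Cn^t$ edges.
\item For every $(t,k)$-thin $r$-graph $H$ on $[n]$ there is $Q\in\cQ$ with $|H\sm Q|\le\eps n^t$.
\end{enumerate}
\end{theorem}

The proof gives a constant $C$ which is at most a tower of twos of height $O(\log(2/\eps))$. Returning to sparse systems, we deduce that Erd\H{o}s's conjecture is robustly best possible in almost all of its solutions.

\begin{cor}\label{cor:sparse}
Let $g\ge2$ and $\eps>0$, and let $k=6$ or $k\ge9$. In almost every $g$-sparse Steiner triple system on $[n]$, every set of at least $\eps n^2$ triples contains a $(k+3,k)$-configuration.
\end{cor}

Along the way we obtain a result about designs. A \emph{partial triple system of index $\lambda$} is a $3$-graph in which each pair lies in at most $\lambda$ triples. For triple systems, Conjecture~\ref{conj:BES} is equivalent to the following statement with $\lambda=1$.

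\begin{theorem}\label{thm:index}
Let $k=6$ or $k\ge9$. For every $\eps>0$ there is $\lambda_0$ such that for all $\lambda\ge\lambda_0$, every partial triple system of index $\lambda$ with $n$ vertices and at least $\eps\lambda n^2$ triples contains a linear $(k+3,k)$-configuration.
\end{theorem}

We stress that we do not reach $\lambda=1$ or $p=1$, so no new case of Conjecture~\ref{conj:BES} itself is proved. What we show is that for these $k$, a counterexample cannot have the abundance and flexibility of the random constructions which solved Erd\H{o}s's problem.

For $k=3$, the counting problem was solved by Erd\H{o}s, Frankl and R\"odl~\cite{EFR}. The random problem for $k=3$, and for hypergraphs of large Berge girth, was studied by Nie, Spiro and Verstra\"ete~\cite{NSV} and by Spiro and Verstra\"ete~\cite{SV}. We are not aware of earlier results of this kind for $(k+3,k)$-configurations with $k\ge4$. For $k=6$, Kong, Shangguan and Wang~\cite{KSW} constructed thin triple systems with $n^{2-o(1)}$ triples. So for $(r,t,k)=(3,2,6)$, the exponent $2$ is optimal in Theorem~\ref{thm:count}, and also in Theorem~\ref{thm:random} when $p=n^{-o(1)}$.

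The proof has two parts. In the first, we consider a fractional packing of triples in which every weight is small. The removal lemma provides many linear triangles, and the small weights force many of them to have the same three vertices of degree one. Two such triangles form a \emph{prism} (or \emph{double triangle}), a $(9,6)$-configuration whose relevance to the conjecture is discussed by Solymosi and Solymosi~\cite{SoSo}. Building large configurations by gluing small ones is also the approach of~\cite{CGLS,SS}. Here we glue prisms in three ways, which add $3$, $4$ or $5$ triples and equally many vertices.

In the second part, we use the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{SaTh}. Its usual iteration, as in~\cite{MS}, is not available, because the removal lemma needs almost constant density, while the weights may be spread over $\log n$ different scales. We therefore apply the container lemma to a fractional packing of maximum entropy, and use this entropy as a potential, much as in the multiplicative weights method. This reduces the index of the containers from $\lambda$ to a power of $\log\lambda$. Repeating the reduction brings the index down to a constant. Fox's bound for the removal lemma~\cite{fox} is just strong enough to make the losses summable.

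The paper is organised as follows. Sections~\ref{sec:notation} and~\ref{sec:tools} contain notation and the two results on which the main proof relies. In Section~\ref{sec:prisms}, we find configurations in fractional packings and prove Theorem~\ref{thm:index}. The containers are constructed for triple systems in Section~\ref{sec:containers} and for general parameters in Section~\ref{sec:general}. In Section~\ref{sec:applications}, we deduce the remaining results, and Section~\ref{sec:concluding} discusses the limits of the method.

\section{Notation}\label{sec:notation}

We write $[n]:=\{1,\dots,n\}$ and identify a hypergraph with its set of edges. Logarithms have base $2$, and $\log^*x$ is the number of times the logarithm must be applied to $x$ to obtain a number which is at most $1$. Constants implicit in $O(\cdot)$ may depend on $k$, $r$ and $t$. `With high probability' and `almost every' refer to the limit $n\to\infty$. We use the estimate $\sum_{i\le s}\binom Ni\le(\eul N/s)^s$, which holds for all real $0<s\le N$.

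In Sections~\ref{sec:prisms} and~\ref{sec:containers}, we fix $k$ with $k=6$ or $k\ge9$, and disjoint sets $V_1,V_2,V_3$ of size $n$. There, a \emph{triple} consists of one vertex from each $V_i$, and a \emph{pair} consists of two vertices from different sets $V_i$. Let $\Omega$ be the set of all triples. A subset of $\Omega$ is \emph{thin} if it has no $(k+3,k)$-configuration, and it has \emph{index at most $\lambda$} if every pair lies in at most $\lambda$ of its triples.

Given $w\colon\Omega\to[0,1]$, a set $C\In\Omega$ and a pair $e$, put $w(C):=\sum_{T\in C}w(T)$ and $w(e):=\sum_{T\supseteq e}w(T)$. We call $w$ a \emph{fractional packing} if $w(e)\le1$ for all pairs $e$. In this case $w(\Omega)\le n^2$. We say that $w$ is \emph{$\beta$-bounded} if $w(T)\le\beta$ for all $T\in\Omega$.

\section{The removal lemma and the container lemma}\label{sec:tools}

The triangle removal lemma is due to Ruzsa and Szemer\'edi~\cite{RS}. We need the quantitative form proved by Fox.

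\begin{theorem}[\cite{fox}]\label{thm:fox}
For every $\eps\in(0,1]$ there is $\delta\in(0,1]$ with $\log^*(1/\delta)=O(\log(2/\eps))$ such that the following holds. If a graph on $N$ vertices cannot be made triangle-free by deleting fewer than $\eps N^2$ edges, then it has at least $\delta N^3$ triangles.
\end{theorem}

We use the following version of the container lemma, due to Campos and Samotij. In their statement, each container is determined by a set of at most $8k^2q|W|$ vertices. We only record the resulting bound on the number of containers.

\begin{theorem}[{\cite[Theorem~A]{CS}}]\label{thm:CS}
Let $\cH$ be a $k$-graph on a finite set $W$, and let $0<q\le1/(8k^2)$. There is a family $\cC$ of at most $\sum_{i\le8k^2q|W|}\binom{|W|}{i}$ subsets of $W$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Every independent set of $\cH$ is contained in a member of $\cC$.
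\item For every $C\in\cC$ there is a family $\cG$ of subsets of $C$, each of size at least $2$, such that $\sum_{L\in\cG}q^{|L|}\le q|C|$ and every edge of $\cH[C]$ contains a member of $\cG$.
\end{enumerate}
\end{theorem}

\section{Configurations in fractional packings}\label{sec:prisms}

The aim of this section is to prove the following lemma.

\begin{lemma}\label{lem:spread}
For every $\eps\in(0,1]$ there is $K=K(\eps)\ge1$ with $\log^*K=O(\log(2/\eps))$ such that the following holds. Suppose that $1/n\le\beta\le1/K$ and that $w$ is a $\beta$-bounded fractional packing with $w(\Omega)\ge\eps n^2$. Then there is a random linear $(k+3,k)$-configuration $\bF\In\Omega$, consisting of triples of positive weight, such that
\begin{equation}\label{eq:spread}
\pr(L\In\bF)\le\frac{K\beta}{n^2}\prod_{T\in L}w(T)\qquad\text{for all $L\In\Omega$ with $|L|\ge2$.}
\end{equation}
\end{lemma}

The mere existence of $\bF$ already gives our result on systems of large index.

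\begin{proof}[Proof of Theorem~\ref{thm:index}]
We may assume that $\eps\le1$. Let $\lambda_0:=K(2\eps/9)/\eps$. A random partition of the vertices into three classes shows that the given system has a $3$-partite subgraph with at least $2\eps\lambda n^2/9$ triples. Add isolated vertices so that each class has size $n$, and give each of these triples the weight $1/\lambda$. This is a $\beta$-bounded fractional packing of total weight at least $2\eps n^2/9$, where $\beta:=1/(\eps\lambda)$. Since $\eps\lambda n^2\le n^3$, we have $\beta\ge1/n$. So Lemma~\ref{lem:spread} applies.
\end{proof}

For the rest of this section, we fix $\eps$, $\beta$ and $w$ as in Lemma~\ref{lem:spread}. The value of $K$ will be specified at the end of the proof.

\subsection{The prism and its roots}

The \emph{prism} $D$ has the nine points $a_i,b_i,c_i$ with $i\in[3]$, and the six edges
\begin{align*}
A_1&=c_1a_2a_3,& A_2&=a_1c_2a_3,& A_3&=a_1a_2c_3,\\
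B_1&=c_1b_2b_3,& B_2&=b_1c_2b_3,& B_3&=b_1b_2c_3.
\end{align*}
It is invariant under permuting the subscripts and under exchanging the letters $a$ and $b$. For $s\in\{3,4,5\}$, Figure~\ref{fig:roots} defines a set $R_s$ of points, which we call a \emph{root}. The \emph{petal} $P_s$ is the set of edges not contained in $R_s$. The key feature is that $P_s$ has $s$ edges and exactly $s$ points lie outside $R_s$. Also, each edge of $P_s$ has exactly one point in $R_s$.

\begin{figure}[ht]
\centering
\begin{tabular}{c l l l}
$s$ & root $R_s$ & points outside $R_s$ & petal $P_s$\\ \hline
$3$ & $A_1\cup A_2\cup A_3$ & $b_1,b_2,b_3$ & $B_1,B_2,B_3$\\
$4$ & $A_1\cup B_1$ & $a_1,b_1,c_2,c_3$ & $A_2,A_3,B_2,B_3$\\
$5$ & $A_1\cup\{b_1\}$ & $a_1,b_2,b_3,c_2,c_3$ & $A_2,A_3,B_1,B_2,B_3$\\ \hline
\end{tabular}
\caption{The three roots of the prism.}
\label{fig:roots}
\end{figure}

A \emph{placement} of a set of points is a map which sends each point with subscript $i$ into $V_i$. It need not be injective. We say that a set $U$ of points \emph{reaches} a set $\cE$ of edges if $\cE$ can be ordered so that each of its edges has at least two points in the union of $U$ and the earlier edges. This property is preserved if we enlarge $U$, or remove from $\cE$ an edge contained in $U$.

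\begin{fact}\label{fact:sum}
Suppose that $U$ reaches $\cE$, and let $U':=U\cup\bigcup_{E\in\cE}E$. Fix a placement of $U$. Then the sum of $\prod_{E\in\cE}w(\phi(E))$ over all its extensions $\phi$ to $U'$ is at most $1$. If $|\cE|>|U'\sm U|$, then this sum is at most $\beta$.
\end{fact}

\begin{proof}
Consider the edges in reverse order. If the last edge has a point lying neither in $U$ nor in an earlier edge, then summing over the image of this point gives a factor of at most $1$, as $w$ is a fractional packing. Otherwise, we bound the weight of this edge by $\beta$. The second case occurs at least once if $|\cE|>|U'\sm U|$.
\end{proof}

\begin{prop}\label{prop:reach}
Each of the following sets reaches $D$:
\begin{enumerate}[label=\rm(\roman*)]
\item $A_i\cup B_j$, where $i\neq j$;
\item $A_i\cup B_i\cup\{a_i\}$;
\item $R_s\cup E$, where $s\in\{3,4,5\}$ and $E\in P_s$.
\end{enumerate}
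\end{prop}

\begin{proof}
For (i), we may assume that $(i,j)=(1,2)$ and use the order $A_1,B_2,A_2,A_3,B_1,B_3$. For (ii), the set contains two points of $A_j$ for $j\ne i$, and we may continue by (i).

If $s\in\{3,4\}$, then the set in (iii) contains one of the sets in (i). Let $s=5$. By (i), it suffices to show that $R_5\cup E$ contains two points of $B_2$ or two points of $B_3$. This is clear if $E\in\{B_2,B_3\}$. If $E=B_1$, then the set contains $b_1,b_3\in B_2$. If $E=A_j$ with $j\in\{2,3\}$, then it contains $b_1,c_j\in B_j$.
\end{proof}

\subsection{A random prism}

We begin with a weighted form of the $(6,3)$-theorem.

\begin{prop}\label{prop:triangles}
There is $\kappa=\kappa(\eps)\in(0,1]$ with $\log^*(1/\kappa)=O(\log(2/\eps))$ such that
\[
\sum_{x_1x_2x_3\in\Omega}w(x_1x_2)\,w(x_1x_3)\,w(x_2x_3)\ge\kappa n^3.
\]
\end{prop}

\begin{proof}
Let $G$ be the graph of all pairs $e$ with $w(e)\ge\eps/6$. The triples containing a pair outside $G$ have total weight at most $3n^2\cdot\eps/6$. Hence the triples which are triangles of $G$ have total weight at least $\eps n^2/2$. Deleting an edge of $G$ destroys triangles of total weight at most $1$. So at least $\eps n^2/2=(\eps/18)(3n)^2$ deletions are needed to make $G$ triangle-free. Let $\delta$ be given by Theorem~\ref{thm:fox} for $\eps/18$. Then $G$ has at least $\delta n^3$ triangles, and we can take $\kappa:=(\eps/6)^3\delta$.
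\end{proof}

A \emph{prescription} on a set $J$ of edges is a family $\bT=(T_E)_{E\in J}$ of triples. We put $w^{\bT}:=\prod_{E\in J}w(T_E)$, and say that a placement $\phi$ \emph{obeys} $\bT$ if $\phi(E)=T_E$ for all $E\in J$. Let $K_0:=24/\kappa^2$.

\begin{lemma}\label{lem:prism}
There is a probability distribution $\mu$ on the placements of $V(D)$, supported on those which map all six edges to triples of positive weight, such that the following hold for $\phi\sim\mu$ and every prescription $\bT$ on a non-empty set $J\In D$.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\pr(\phi\text{ obeys }\bT)\le K_0w^{\bT}/n^2$. If $|J|\ge2$, then this bound can be multiplied by $\beta$.
\item Suppose that $J\In P_s$, and that $\psi$ is a placement of $R_s$ with $\pr(\phi|_{R_s}=\psi)>0$. Then $\pr(\phi\text{ obeys }\bT\mid\phi|_{R_s}=\psi)\le K_0w^{\bT}$. If $|J|=1$, then this bound can be multiplied by $\beta$.
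\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Pairing up triangles.} For $z=z_1z_2z_3\in\Omega$, let
\[
\tau(z):=\sum_{x_1x_2x_3\in\Omega}w(z_1x_2x_3)\,w(x_1z_2x_3)\,w(x_1x_2z_3).
\]
By Proposition~\ref{prop:triangles}, we have $\sum_z\tau(z)\ge\kappa n^3$. For a placement $\phi$ of $V(D)$ with $z=\phi(c_1c_2c_3)$, put
\[
\nu(\phi):=\frac1{\tau(z)}\prod_{E\in D}w(\phi(E))\quad\text{if }\tau(z)\ge\kappa/2,
\]
and $\nu(\phi):=0$ otherwise. The total mass of $\nu$ is the sum of $\tau(z)$ over all $z$ with $\tau(z)\ge\kappa/2$, which is at least $\kappa n^3/2$. Moreover,
\begin{equation}\label{eq:nu}
\nu(\phi)\le\frac2\kappa\prod_{E\in D}w(\phi(E))
\qquad\text{and}\qquad
\sum_{\phi\,:\,\phi|_{R_3}=\psi}\nu(\phi)\le\prod_{i=1}^3w(\psi(A_i))
\end{equation}
for every placement $\psi$ of $R_3$. By symmetry, the second inequality also holds with the triangle $B_1,B_2,B_3$ in place of $A_1,A_2,A_3$.

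Let $\nu(\bT)$ be the mass of the placements obeying $\bT$. We claim that
\begin{equation}\label{eq:nuT}
\nu(\bT)\le nw^{\bT}\ \text{ if }|J|=1,\qquad\text{and}\qquad\nu(\bT)\le\frac{2\beta n}{\kappa}w^{\bT}\ \text{ if }|J|\ge2.
\end{equation}
We may assume that some placement obeys $\bT$. Then $\bT$ determines the images of all points in the edges of $J$.

Suppose first that $J$ lies in one of the two triangles, say $J\In\{A_1,A_2,A_3\}$. We use the second inequality in~\eqref{eq:nu}. If $J=\{A_i\}$, then there are $n$ ways to place $a_i$, and for each of them Fact~\ref{fact:sum} applies to the other two edges of the triangle. This gives $\nu(\bT)\le nw^{\bT}$. If $|J|\ge2$, then all of $a_1,a_2,a_3$ are already placed, so $\nu(\bT)\le w^{\bT}$. This suffices since $\beta n\ge1$.

Suppose now that $J$ meets both triangles. We use the first inequality in~\eqref{eq:nu}. If $A_i,B_j\in J$ for some $i\ne j$, then Proposition~\ref{prop:reach}(i) and Fact~\ref{fact:sum} give $\nu(\bT)\le2w^{\bT}/\kappa$, which again suffices. Otherwise $J=\{A_i,B_i\}$ for some $i$. There are $n$ ways to place $a_i$, after which four edges and three points remain. By Proposition~\ref{prop:reach}(ii) and Fact~\ref{fact:sum}, we obtain $\nu(\bT)\le2\beta nw^{\bT}/\kappa$. This proves~\eqref{eq:nuT}.

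\smallskip
\emph{Step 2: Removing roots with few extensions.} For a placement $\psi$ of $R_s$, let $w_s(\psi):=\prod_{E\in D\sm P_s}w(\psi(E))$. In each root, there are three points which reach $D\sm P_s$, and which together with these edges cover $R_s$. Namely, we can take $a_1,a_2,a_3$ for $s=3$, take $c_1,a_2,b_2$ for $s=4$, and take $a_2,a_3,b_1$ for $s=5$. Thus $\sum_\psi w_s(\psi)\le n^3$ by Fact~\ref{fact:sum}.

Starting from $\nu$, repeat the following operation for as long as possible. Choose $s$ and a placement $\psi$ of $R_s$ such that the current mass of the extensions of $\psi$ is positive but less than $\kappa w_s(\psi)/12$, and give all these extensions mass zero. No $(s,\psi)$ is chosen twice, so the total loss is at most $\kappa n^3/4$. Hence the resulting function $\nu'\le\nu$ has total mass at least $\kappa n^3/4$. Let $\mu$ be the probability distribution proportional to $\nu'$.

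\smallskip
\emph{Step 3: Verifying the bounds.} Since $\mu\le4\nu/(\kappa n^3)$, assertion (i) follows from~\eqref{eq:nuT}. For (ii), the extensions of $\psi$ have $\nu'$-mass at least $\kappa w_s(\psi)/12$. By~\eqref{eq:nu}, the conditional probability of any particular extension $\phi$ is therefore at most
\[
\frac{24}{\kappa^2}\prod_{E\in P_s}w(\phi(E)).
\]
The conditions $\phi|_{R_s}=\psi$ and $\phi$ obeys $\bT$ are either incompatible, or they determine $\phi$ on $U:=R_s\cup\bigcup_{E\in J}E$. By Proposition~\ref{prop:reach}(iii), $U$ reaches $P_s\sm J$. So Fact~\ref{fact:sum} gives the bound $K_0w^{\bT}$. If $|J|=1$, then $P_s\sm J$ has $s-1$ edges and only $s-2$ points lie outside $U$, so we gain a factor of $\beta$.
\end{proof}

\subsection{Gluing prisms}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Since $k=6$ or $k\ge9$, we can write $k-6=s_1+\dots+s_m$ with $m\ge0$ and $s_1,\dots,s_m\in\{3,4,5\}$. Take disjoint copies $D_0,D_1,\dots,D_m$ of the prism. For each $i\in[m]$, identify the root $R_{s_i}$ of $D_i$, together with the edges inside it, with the same root of $D_0$. The resulting $3$-graph $F$ has $6+\sum_is_i=k$ edges and $9+\sum_is_i=k+3$ points.

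Let $\mu$ be given by Lemma~\ref{lem:prism}. Choose a placement $\phi_0\sim\mu$ of $D_0$. Then, independently for each $i\in[m]$, choose a placement $\phi_i$ of $D_i$ from $\mu$ conditioned on agreeing with $\phi_0$ on $R_{s_i}$. Together these form a placement $\phi$ of $V(F)$. We claim that for every prescription $\bT$ on a set $J\In F$ with $|J|\ge2$,
\begin{equation}\label{eq:glued}
\pr(\phi\text{ obeys }\bT)\le K_0^k\beta w^{\bT}/n^2.
\end{equation}

Choose $i\in\{0,\dots,m\}$ so that $|J\cap D_i|$ is as large as possible. If $i\ne0$, then $\phi_0$ and $\phi_i$ are conditionally independent and identically distributed given their common root. So in all cases we may generate $\phi$ in the following order. First choose $\phi_i\sim\mu$. If $i\ne0$, next choose $\phi_0$ from $\mu$ conditioned on agreeing with $\phi_i$ on $R_{s_i}$. Then choose the remaining $\phi_j$ as before.

This divides $J$ into at most $m+1\le k$ parts, according to the stage at which an edge is placed. The first part is $J\cap D_i\neq\emptyset$. Every later part lies in a petal of the prism placed at that stage. Apply Lemma~\ref{lem:prism}(i) to the first part, and Lemma~\ref{lem:prism}(ii) to each later non-empty part. This gives the bound $K_0^kw^{\bT}/n^2$. If $|J\cap D_i|\ge2$, then the first part contributes a further factor of $\beta$. Otherwise, all parts have size at most one by the choice of $i$. Since $|J|\ge2$, some later part then has size exactly one, and this part contributes a factor of $\beta$. This proves~\eqref{eq:glued}.

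Now let $K:=3k^kK_0^k$, and note that $\log^*K=O(\log(2/\eps))$. For distinct edges $E,E'\in F$, it follows from~\eqref{eq:glued} that
\[
\pr\bigl(|\phi(E)\cap\phi(E')|\ge2\bigr)\le\frac{K_0^k\beta}{n^2}\sum_{e}w(e)^2\le3K_0^k\beta,
\]
where the sum is over all $3n^2$ pairs. As $K\beta\le1$, with probability at least $1/2$ none of these events occurs. Condition on this, and let $\bF:=\{\phi(E):E\in F\}$. Then $\bF$ is a linear set of $k$ distinct triples of positive weight, spanning at most $k+3$ vertices. Finally, if $L\In\bF$, then $\phi$ obeys one of the at most $k^k$ prescriptions which assign the triples of $L$ to distinct edges of $F$. So~\eqref{eq:spread} follows from~\eqref{eq:glued}.
\end{proof}

\section{Containers for triple systems}\label{sec:containers}

In this section, we prove the following special case of Theorem~\ref{thm:main}, with a slightly stronger conclusion.

\begin{theorem}\label{thm:triples}
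For every $\eps\in(0,1]$ there is $\lambda$ with $\log^*\lambda=O(\log(2/\eps))$ such that the following holds for all $n\ge\lambda$. There is a family $\cQ$ of at most $2^{\eps n^2}$ subsets of $\Omega$, each of index at most $\lambda$, such that every linear thin $H\In\Omega$ satisfies $|H\sm Q|\le\eps n^2$ for some $Q\in\cQ$.
\end{theorem}

\subsection{Containers of small weight}

We first find containers on which one given fractional packing has little weight. To allow for unequal weights, we replace each triple by a proportional number of copies.

\begin{lemma}\label{lem:step}
Let $\eps\in(0,1]$, $0<\eta\le1/(8k^2)$ and $M\in\mathbb N$. Suppose that $\beta\ge1/n$ and $K(\eps)\beta<\eta^{k-1}$. Let $w$ be a $\beta$-bounded fractional packing whose values are multiples of $1/M$. Then there is a family of at most $(M/\eta)^{8k^2\eta n^2}$ sets $C\In\Omega$, each with $w(C)<\eps n^2$, such that every thin $H\In\Omega$ is contained in one of them.
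\end{lemma}

\begin{proof}
Let $W$ consist of $Mw(T)$ copies of each $T\in\Omega$, so $|W|\le Mn^2$. Define a $k$-graph $\cH$ on $W$ by declaring $k$ elements to form an edge if they are copies of $k$ distinct triples which span at most $k+3$ vertices. Apply Theorem~\ref{thm:CS} with $q:=\eta/M$. As $q|W|\le\eta n^2$, the number of containers is at most
\[
\sum_{i\le8k^2\eta n^2}\binom{Mn^2}{i}\le(M/\eta)^{8k^2\eta n^2}.
\]
For each container $\hat C\In W$, let $C$ be the set of triples all of whose copies lie in $\hat C$. (This includes all triples of weight zero.) If $H$ is thin, then the copies of its triples form an independent set of $\cH$. Hence $H\In C$ for one of these sets $C$.

Suppose for a contradiction that $w(C)\ge\eps n^2$. Let $\bF$ be given by Lemma~\ref{lem:spread}, applied to the packing which equals $w$ on $C$ and vanishes elsewhere, and write $K:=K(\eps)$. Replace each triple of $\bF$ independently by one of its copies, chosen uniformly at random. We obtain a random edge $\hat\bF$ of $\cH[\hat C]$. By~\eqref{eq:spread}, every $L\In W$ with $2\le|L|\le k$ satisfies
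\[
\pr(L\In\hat\bF)\le\frac{K\beta}{n^2}M^{-|L|}\le\frac{K\beta}{\eta^kn^2}\,q^{|L|},
\]
and for larger $L$ this probability is zero. Let $\cG$ be the family which Theorem~\ref{thm:CS}(ii) provides for $\hat C$. Since $\hat\bF$ always contains a member of $\cG$, we get
\[
1\le\sum_{L\in\cG}\pr(L\In\hat\bF)\le\frac{K\beta}{\eta^kn^2}\,q|W|\le K\beta\eta^{1-k}<1,
\]
which is absurd.
\end{proof}

\subsection{Reducing the index}

By the bound on $K$ in Lemma~\ref{lem:spread}, there is $c=c(k)\in(0,1]$ such that the function
\[
\theta(\lambda):=2^{-c\log^*\lambda}
\]
satisfies $\log^*K(\theta(\lambda)/4)\le\log^*\lambda-2$ for all large $\lambda$. Thus for all large $\lambda$,
\begin{equation}\label{eq:theta}
K(\theta(\lambda)/4)\le\log\lambda\qquad\text{and}\qquad\theta(\lambda)\ge1/\log\lambda.
\end{equation}

\begin{lemma}\label{lem:stage}
Suppose that $\lambda$ is sufficiently large in terms of $k$, that $n\ge\lambda$, and that $C_0\In\Omega$ has size at most $\lambda n^2$. Let $\theta:=\theta(\lambda)$ and $\Lambda:=\lceil(\log\lambda)^{4k}\rceil$. Then there is a family of at most $2^{\theta n^2}$ sets $Q\In C_0$, each of index at most $\Lambda$, such that every linear thin $H\In C_0$ satisfies $|H\sm Q|\le3\theta n^2$ for one of them.
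\end{lemma}

\begin{proof}
Put
\[
\ell:=\log\lambda,\qquad\eta:=\ell^{-4},\qquad\beta:=1/\Lambda,\qquad M:=\lceil4\lambda/\theta\rceil.
\]
Using~\eqref{eq:theta} and the fact that $\lambda$ is large, we have
\begin{equation}\label{eq:parameters}
\eta\le1/(8k^2),\qquad\beta\ge1/n,\qquad K(\theta/4)\beta\le\ell^{1-4k}<\eta^{k-1},\qquad M/\eta\le\lambda^2.
\end{equation}

For $C\In C_0$, let $\cP(C)$ be the set of all $\beta$-bounded fractional packings $w$ which vanish outside $C$ and satisfy $w(\Omega)=\theta n^2$. This set is compact and convex. Call $C$ \emph{final} if $\cP(C)$ is empty. For $w\in\cP(C)$, let $h(w)$ be the Shannon entropy of the probability distribution $w/(\theta n^2)$. This distribution has at most $\lambda n^2$ atoms, each of mass at most $1/(\theta n^2)$. Hence
\begin{equation}\label{eq:range}
\log(\theta n^2)\le h(w)\le\log(\lambda n^2).
\end{equation}
If $C$ is not final, let $h(C):=\max_{w\in\cP(C)}h(w)$.

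\smallskip
\emph{Step 1: Building a tree of containers.} We construct a rooted tree whose nodes are subsets of $C_0$. The root is $C_0$, and final sets have no children. Suppose that a node $C$ is not final. Choose $w\in\cP(C)$ with $h(w)=h(C)$, and obtain $w'$ by rounding all values of $w$ down to multiples of $1/M$. The total weight lost is at most $|C|/M\le\theta n^2/4$. By~\eqref{eq:parameters}, we can apply Lemma~\ref{lem:step} to $w'$, with $\theta/4$ in the role of $\eps$. The children of $C$ are the intersections of $C$ with the resulting sets.

Thus $C$ has at most $2^{16k^2n^2/\ell^3}$ children, and every thin subset of $C$ lies in one of them. Moreover, every child $C'$ satisfies
\begin{equation}\label{eq:half}
w(C')\le\theta n^2/2.
\end{equation}

\smallskip
\emph{Step 2: Bounding the depth.} Let $C$, $w$ and $C'$ be as above, and suppose that $C'$ is not final. Consider any $u\in\cP(C')$. The function $f(x):=-x\log x$ is concave, and $f(x/2)=f(x)/2+x/2$. We use concavity for the triples in $C'$, and the identity for the triples in $C\sm C'$, on which $u$ vanishes. Since $(u+w)/2\in\cP(C)$, this gives
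\[
h(w)\ge h\Bigl(\frac{u+w}2\Bigr)\ge\frac{h(u)+h(w)}2+\frac{w(C\sm C')}{2\theta n^2}\overset{\eqref{eq:half}}{\ge}\frac{h(u)+h(w)}2+\frac14.
\]
Hence $h(C')\le h(C)-1/2$. The interval in~\eqref{eq:range} has length $\log(\lambda/\theta)\le2\ell$, so the tree has depth at most $4\ell+1\le5\ell$. It follows that the number of final nodes is at most
\[
2^{80k^2n^2/\ell^2}\le2^{n^2/\ell}\le2^{\theta n^2},
\]
and that every thin subset of $C_0$ is contained in a final node.

\smallskip
\emph{Step 3: The final nodes.} For each final node $C$, choose a maximal subset $Q\In C$ of index at most $\Lambda$. Giving each triple of $Q$ the weight $1/\Lambda$ defines a $\beta$-bounded fractional packing. If its total weight were at least $\theta n^2$, then scaling it down would give a member of $\cP(C)$. So $|Q|<\theta\Lambda n^2$. Therefore fewer than $3\theta n^2$ pairs lie in exactly $\Lambda$ triples of $Q$. By maximality, each triple of $C\sm Q$ contains one of these pairs. Hence $|H\sm Q|\le3\theta n^2$ for every linear $H\In C$, as required.
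\end{proof}

\subsection{Proof of Theorem~\ref{thm:triples}}

Choose an integer $\lambda$ which is sufficiently large in terms of $k$ and satisfies
\[
\sigma:=\frac{2\cdot2^{-c\log^*\lambda}}{1-2^{-c}}\le\frac\eps3.
\]
This is possible with $\log^*\lambda=O(\log(2/\eps))$. Given $n\ge\lambda$, define $\lambda_1:=n$ and $\lambda_{j+1}:=\lceil(\log\lambda_j)^{4k}\rceil$. As $\lambda$ is large, we have $\lambda_{j+1}<\lambda_j$ and $\lambda_{j+2}\le\log\lambda_j$ whenever $\lambda_j\ge\lambda$. Let $m\ge1$ be minimal such that $\lambda_{m+1}<\lambda$. Each value occurs at most twice among $\log^*\lambda_1,\dots,\log^*\lambda_m$, and all these values are at least $\log^*\lambda$. Hence $\sum_{j=1}^m\theta(\lambda_j)\le\sigma$.

Let $\cQ_1:=\{\Omega\}$. For $j\in[m]$, obtain $\cQ_{j+1}$ by applying Lemma~\ref{lem:stage} with parameter $\lambda_j$ to each member of $\cQ_j$, and collecting all the resulting sets. This is possible because the members of $\cQ_j$ have index at most $\lambda_j$, and so have size at most $\lambda_jn^2$. Then $\cQ:=\cQ_{m+1}$ consists of at most $2^{\sigma n^2}$ sets, each of index at most $\lambda$.

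Now let $H$ be linear and thin, and let $Q_1:=\Omega$. Given $Q_j\in\cQ_j$, the set $H\cap Q_j$ is also linear and thin. So there is $Q_{j+1}\in\cQ_{j+1}$ with $|(H\cap Q_j)\sm Q_{j+1}|\le3\theta(\lambda_j)n^2$. Summing over $j\in[m]$ gives $|H\sm Q_{m+1}|\le3\sigma n^2\le\eps n^2$. \qed

\section{General parameters}\label{sec:general}

It is known that Conjecture~\ref{conj:BES} reduces to triple systems by taking links and projections (see~\cite{CGLS}). We apply the same reduction to all links and projections at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. Let $b:=k\binom rt$ and $\eps':=\eps/(b(r-t))$. Let $\lambda$ and $\cQ'$ be given by Theorem~\ref{thm:triples} for $\eps'$, where $V_1,V_2,V_3$ are disjoint copies of $[n]$. We write $r$-subsets of $[n]$ as increasing sequences $v=(v_1,\dots,v_r)$.

Consider any choice of sets $Q_{u,j}\in\cQ'$, one for each $u\in[n]^{t-2}$ and each $j\in\{t+1,\dots,r\}$. It determines the $r$-graph of all $v$ such that
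\[
(v_{t-1},v_t,v_j)\in Q_{(v_1,\dots,v_{t-2}),j}\qquad\text{for all }j\in\{t+1,\dots,r\}.
\]
Call the $r$-graphs which arise in this way \emph{basic}. There are at most $2^{(r-t)\eps'n^t}$ of them. Each has at most $\lambda^{r-t}n^t$ edges, since $v_1,\dots,v_t$ leave at most $\lambda$ options for every later $v_j$. Let $\cQ$ consist of all unions of $b$ basic $r$-graphs, not necessarily distinct. Then $|\cQ|\le2^{\eps n^t}$, and (i) holds with $C:=b\lambda^{r-t}$.

To prove (ii), let $H$ be $(t,k)$-thin. Any $k$ edges through a common $t$-set span at most $(r-t)k+t$ vertices, so every $t$-set lies in fewer than $k$ edges of $H$. Thus each edge shares $t$ or more vertices with fewer than $b$ other edges. By greedy colouring, we can partition $H$ into $b$ classes so that two edges in the same class share fewer than $t$ vertices. Fix a class $H'$, and for all $u$ and $j$ as above let
\[
H'_{u,j}:=\{(v_{t-1},v_t,v_j):v\in H',\ (v_1,\dots,v_{t-2})=u\}\In\Omega.
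\]
If two edges of $H'$ begin with $u$ and their triples agree in two coordinates, then they share $t$ vertices and so are equal. Hence $H'_{u,j}$ is linear, and each of its triples comes from a unique edge. Moreover, a $(k+3,k)$-configuration in $H'_{u,j}$ would give $k$ edges of $H$ spanning at most
\[
(t-2)+(k+3)+k(r-t-1)=(r-t)k+t+1
\]
vertices. So $H'_{u,j}$ is thin, and we can choose $Q_{u,j}\in\cQ'$ with $|H'_{u,j}\sm Q_{u,j}|\le\eps'n^2$. The corresponding basic $r$-graph contains all but at most $(r-t)\eps'n^t$ edges of $H'$. Taking the union over the $b$ classes gives the required $Q\in\cQ$.
\end{proof}

\section{Random hypergraphs and counting}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Apply Theorem~\ref{thm:main} with $\eps/2$ to obtain $C\geq1$ and $\cQ$. Let $p_0:=\min\{1,\eps/(8\eul C)\}$ and $m:=\lceil\eps n^t/2\rceil$. If $G^{(r)}(n,p)$ has a $(t,k)$-thin subgraph with more than $\eps n^t$ edges, then it contains $m$ edges of some $Q\in\cQ$. For $p\le p_0$, the probability of this is at most
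\[
|\cQ|\Bigl(\frac{\eul Cn^tp}{m}\Bigr)^m\le2^m4^{-m}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $\eps>0$ and apply Theorem~\ref{thm:main}. Every $(t,k)$-thin $r$-graph is the union of a subgraph of some $Q\in\cQ$ and at most $\eps n^t$ further edges. So for large $n$, the number of such $r$-graphs is at most
\[
2^{\eps n^t}\cdot2^{Cn^t}\cdot(n^r+1)^{\eps n^t}\le n^{(r+1)\eps n^t}.
\]
Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
We may assume that $\eps\le1$. Apply Theorem~\ref{thm:main} with $r=3$, $t=2$ and $\eps/2$. Suppose that a Steiner triple system on $[n]$ has a $(2,k)$-thin subset of size at least $\eps n^2$. Then it contains a subset $L$ of some $Q\in\cQ$ with $|L|\ge\eps n^2/2$. There are at most $2^{(C+1)n^2}$ possibilities for $L$. Each lies in at most $n^{n^2/6-\eps n^2/2}$ Steiner triple systems, as we can list the remaining triples by repeatedly naming the third vertex of the triple through the first uncovered pair. By~\eqref{eq:KSSS}, the proportion of $g$-sparse systems which arise in this way is at most
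\[
2^{(C+1)n^2}c_g^{-n^2/6}n^{-\eps n^2/2}=o(1).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The smallness of the weights is essential in Section~\ref{sec:prisms}. Let $n$ be odd, let $V_1,V_2,V_3$ be copies of $\mathbb Z_n$, and consider the triples with $x_1+x_2+x_3=0$. If a placement maps all edges of the prism to such triples, then the images satisfy $2a_1=c_1-c_2-c_3=2b_1$, and similarly for the other subscripts. So the two triangles coincide, and this dense linear system has no prism. A proof of Conjecture~\ref{conj:BES} for $k\ge9$ would therefore have to use different configurations for systems of index one.

Our method says nothing about $k\in\{4,5,7,8\}$, since these numbers cannot be obtained from $6$ by adding threes, fours and fives. It would be interesting to decide for which of them Theorem~\ref{thm:index} remains true. We also do not know whether the bound in Theorem~\ref{thm:count} can be improved to $2^{O(n^t)}$. The obstacle in our proof is the set $H\sm Q$ in Theorem~\ref{thm:main}, over which we have no control apart from its size.

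\end{document}
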